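\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Robust permanence for ecological maps via row sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study communities of structured populations governed by
$X^i_{t+1}=X^i_tA_i(X_t)$, with non-negative primitive matrices $A_i$.
Roth, Salceanu and Schreiber gave three equivalent conditions on Lyapunov
exponents under which an isolated invariant subset of the extinction set is
robustly unsaturated. We give a short proof of their theorem under the same
hypotheses. Each condition is equivalent to one strict inequality for the
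smallest row sums of matrix products of a fixed finite length, and this
inequality survives perturbation by continuity. The proof needs no invariant
bundles, no enlargement of the state space and no earlier theorem on
persistence. We also deduce robust permanence by a direct argument.
\end{abstract}

\maketitle

\section{Introduction}

Species that coexist should be able to recover from low densities, and a model
that predicts their coexistence should still do so when its vital rates are
slightly wrong. Permanence and robust permanence make these two demands
precise. For populations without internal structure, Hofbauer~\cite{H81} and
Hutson~\cite{Hu84} obtained permanence from the average growth of a weighted
product of densities. Schreiber~\cite{S00} obtained robust permanence from
growth rates with respect to invariant measures, and Garay and
Hofbauer~\cite{GH03} connected the two criteria through the minimax theorem.

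When individuals differ in age, stage or location, growth rates become
Lyapunov exponents of matrix products. Hofbauer and Schreiber~\cite{HS10}
treated differential equations of this kind. Roth, Salceanu and
Schreiber~\cite{RSS} treated the possibly non-invertible maps
\begin{equation}\label{model}
X^i_{t+1}=X^i_tA_i(X_t),\qquad i=1,\dots,m.
\end{equation}
Their main theorem \cite[Theorem~3.2]{RSS} concerns an isolated invariant set
$M$ of states in which some species is missing. If every invariant measure on
$M$ gives some species a positive exponent, then $M$ cannot trap the full
community, even after a small perturbation of the model.

The proof in \cite{RSS} runs through fifteen lemmas and propositions. It
writes the exponents as integrals of continuous functions by means of an
extension \cite{RS14} of Ruelle's theorem on invariant bundles \cite{R79}.
That theorem requires a homeomorphism, so the model and a sequence of its
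perturbations are first lifted to a space of two-sided trajectories. A theorem
of Hofbauer and So~\cite{HSo89} and a minimax theorem on the space of invariant
measures are also used. The shortest alternative we know is due to Patel and
Schreiber~\cite[Section~5.2.1]{PS18}, in continuous time. They add stage
frequencies to the state variables and apply a permanence theorem for the
enlarged system. They still identify its growth rates with the exponents
through \cite[Proposition~1]{HS10}, which rests on Ruelle's theorem, and they
obtain robustness from a result of Hirsch, Smith and Zhao~\cite{HSZ01}.
Bena\"{\i}m and Schreiber~\cite{BS19} allow frequency variables in stochastic
difference equations, with a criterion stated for the enlarged system.

Here we work with the original variables and the following condition.
\begin{description}
\item[Condition F] \emph{There are positive weights $p_i$ and a time $T$ such
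that
\[
\sum_i p_i\log\bigl(\text{smallest row sum of }
A_i(X_0)\cdots A_i(X_{T-1})\bigr)>0
\]
whenever $X_0\in M$.}
\end{description}
The smallest row sum is the growth factor of a population that starts in its
worst stage. Hence Condition F makes $\prod_i\|X^i\|^{p_i}$ grow near $M$.
Since only $T$ steps are involved, it does so for nearby models too. We prove
that Condition F and the three conditions of \cite{RSS} are equivalent, in one
cycle of implications. The outside results needed are separation of convex sets
in $\R^m$, weak$^*$ compactness, Birkhoff's theorem and the ergodic
decomposition. Exponents and invariant measures of perturbed models never
appear.

The ingredients have precedents, and the contribution of this note is the short
route obtained by combining them. Finite-time growth inequalities are central
in \cite{GH03,BS19}. Salceanu and Smith~\cite{SS09} and Salceanu~\cite{Sa11}
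use them, together with Lyapunov exponents, to obtain repulsion and robust
repulsion when one structured population is missing. The comparison of rows in
a product of positive matrices goes back to Furstenberg and Kesten~\cite{FK60}.
Lower bounds for exponents by supermultiplicative quantities, such as the
smallest row sum, are familiar for random matrices \cite{K90,He97,PJ12}.
Lemma~\ref{rows}(b) is an instance of the known approximation of almost
additive sequences by Birkhoff sums \cite{FH10}. Our passage from measures to a
finite time is a vector form of the argument behind the semi-uniform ergodic
theorems of \cite{S98,SSt00}. We prove everything that we use from these
sources.

Section~2 fixes the setting. Section~3 states the theorem and deduces robust
permanence from it. Section~4 contains the proof, and Section~5 records two
by-products.

\section{Model and assumptions}

The setting is that of \cite{RSS}. Species $i$ is described by a row vector
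$x^i\in\R^{n_i}_+$, and the community by $x=(x^1,\dots,x^m)\in\R^n_+$. Put
$A=\diag(A_1,\dots,A_m)$. Then \eqref{model} is the iteration of
$\Phi(x)=\Phi_A(x)=xA(x)$. We assume:
\begin{enumerate}
\item[\textbf{H1:}] Each $A_i(x)$ is a non-negative $n_i\times n_i$ matrix that
depends continuously on $x$.
\item[\textbf{H2:}] For each $i$ there is a primitive matrix $P_i$ whose zero
entries are in the same positions as those of $A_i(x)$, for every $x$.
\item[\textbf{H3:}] There is a compact set $S_A\subset\R^n_+$ in which every
orbit eventually stays.
\end{enumerate}
Vectors carry the $\ell^1$ norm. Matrices carry the induced norm, which is the
largest absolute row sum; another choice would change none of the results. For
a non-negative matrix $Q$, let $\ell(Q)$ be its smallest row sum. Then
\begin{equation}\label{basic}
\ell(Q)\,\|v\|\le\|vQ\|\le\|Q\|\,\|v\|
\qquad\text{for every row vector }v\ge0.
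\end{equation}

For $\eta\ge0$ let $S_\eta=\{x\in\R^n_+:\min_i\|x^i\|\le\eta\}$. The set $S_0$
is the \emph{extinction set}. Neighborhoods and interiors are relative to
$\R^n_+$, and $N_\delta(K)$ is the open $\delta$-neighborhood of $K$. A
\emph{$\delta$-perturbation} is a model $B=\diag(B_1,\dots,B_m)$ that satisfies
\textbf{H1}--\textbf{H3}, with $S_B\subset N_\delta(S_A)$ and
$\|B(x)-A(x)\|\le\delta$ on $N_1(S_A)$. In particular, $A$ is a
$\delta$-perturbation of itself.

\begin{definition}
The model is \emph{permanent} if, for some $\eta>0$, every orbit starting
outside $S_0$ visits $S_\eta$ only finitely often. It is \emph{robustly
permanent} if, for some $\delta>0$, this holds for all $\delta$-perturbations
with the same $\eta$.
\end{definition}

We use two immediate consequences of the assumptions. First, a primitive matrix
has no zero row, so \eqref{basic} gives, for every perturbation $B$,
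\begin{equation}\label{faces}
\Phi_B(x)\in S_0\iff x\in S_0.
\end{equation}
Second, let $B^{(k)}$ be $\delta_k$-perturbations with $\delta_k\to0$, and write
$\Phi_k$ for their maps. Then
\begin{equation}\label{conv}
x_k\to x\in N_1(S_A)\quad\Longrightarrow\quad
B^{(k)}(x_k)\to A(x)\ \text{ and }\ \Phi_k(x_k)\to\Phi(x).
\end{equation}

\section{Results}

\subsection{Growth rates and robustly unsaturated sets}

Write
\[
A_i^t(x)=A_i(x)A_i(\Phi x)\cdots A_i(\Phi^{t-1}x),\qquad A_i^0(x)=I,
\]
and define $B_i^t(x)$ in the same way along orbits of $\Phi_B$. The
\emph{long-term growth rates} of species $i$ at a point $x$ and at an invariant
probability measure $\mu$ are
\[
r_i(x)=\limsup_{t\to\infty}\frac1t\log\|A_i^t(x)\|,
\qquad r_i(\mu)=\int r_i(x)\,\mu(dx).
\]

A set $M$ is \emph{invariant} if $\Phi(M)=M$. A compact invariant set is
\emph{isolated} if it is the largest invariant set in some compact neighborhood
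$N$ of itself. Its \emph{continuation} $M_B$ is then the largest
$\Phi_B$-invariant subset of $N$, which is compact and may be empty. As in
\cite{RSS}, the sets $M$ under study, including the Morse sets below, lie in
$S_A$. We take $N$ inside $N_1(S_A)$, the region where perturbations are
controlled. By \textbf{H3}, the $\omega$-limit set $\omega(x)$ of any point is
non-empty, compact and invariant, and the orbit of $x$ converges to it.

\begin{definition}
A compact invariant set $M\subset S_0$ is \emph{unsaturated} if it is isolated
in $\R^n_+$ and $\omega(x)\subset M$ holds only for $x\in S_0$. It is
\emph{robustly unsaturated} if, moreover, there is $\delta>0$ such that $M_B$
is unsaturated for $\Phi_B$ whenever $B$ is a $\delta$-perturbation.
\end{definition}

The following is \cite[Theorem~3.2]{RSS}, with Condition F added as (iv) and
with the intermediate conclusion (R) made explicit.

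\begin{theorem}\label{main}
For a non-empty compact invariant set $M\subset S_0\cap S_A$, the following are
equivalent.
\begin{enumerate}
\item[(i)] Every invariant probability measure $\mu$ on $M$ has
$\max_i r_i(\mu)>0$.
\item[(ii)] For some $p\in(0,\infty)^m$, every ergodic probability measure
$\mu$ on $M$ has $\sum_ip_ir_i(\mu)>0$.
\item[(iii)] For some $p\in(0,\infty)^m$, every $x\in M$ has
$\sum_ip_ir_i(x)>0$.
\item[(iv)] For some $p\in(0,\infty)^m$ and $T\ge1$, every $x\in M$ has
$\sum_ip_i\log\ell(A_i^T(x))>0$.
\end{enumerate}
These conditions imply:
\begin{enumerate}
\item[(R)] There are $\delta>0$ and a compact neighborhood $U\subset N_1(S_A)$
of $M$ such that, for every $\delta$-perturbation, each orbit that eventually
stays in $U$ lies in $S_0$.
\end{enumerate}
If they hold and $M$ is isolated for the restriction of $\Phi$ to $S_0$, then
$M$ is robustly unsaturated.
\end{theorem}

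\subsection{From Morse decompositions to robust permanence}

Let $G_A=\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}\Phi^t(S_A)}$. A \emph{Morse
decomposition} of $S_0\cap G_A$ is a family of disjoint compact invariant
subsets $M_1,\dots,M_q$, isolated in $S_0\cap G_A$, with the following
property. If $y\in S_0\cap G_A$ lies in none of them, then
$\omega(y)\subset M_j$ for some $j$, and each backward orbit through $y$ in
$S_0\cap G_A$ has its $\alpha$-limit set in some $M_l$ with $l>j$.

\begin{theorem}[{\cite[Theorem~3.6]{RSS}}]\label{perm}
If each set of a Morse decomposition of $S_0\cap G_A$ satisfies \textup{(i)},
then \eqref{model} is robustly permanent.
\end{theorem}

We deduce this from (R) by an argument of Butler--McGehee type
(compare \cite{BW86,HSZ01}), without continuing the Morse decomposition. We
need one standard compactness fact, which is used again in Section~4.

\begin{lemma}\label{limit}
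Let $\Phi_k$ be as in \eqref{conv}, and let $K_k$ be $\Phi_k$-invariant subsets
of a compact set $N\subset N_1(S_A)$. Then
$K=\bigcap_j\overline{\bigcup_{k\ge j}K_k}$ is $\Phi$-invariant.
\end{lemma}

\begin{proof}
Let $x\in K$. Along a subsequence, $x=\lim x_k$ with $x_k\in K_k$, and
$x_k=\Phi_k(y_k)$ with $y_k\in K_k$ converging to some $y\in K$. By
\eqref{conv}, $x=\Phi(y)$ and $\Phi(x)=\lim\Phi_k(x_k)\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perm}]
Suppose the conclusion fails. For each $k\ge2$, some $1/k$-perturbation has an
orbit $X^{(k)}_t$ outside $S_0$ that visits $S_{1/k}$ infinitely often. Its
$\omega$-limit set $K_k$ lies in $N_{1/k}(S_A)$ and meets $S_{1/k}$. The set
$K$ of Lemma~\ref{limit} is therefore a compact invariant subset of $S_A$,
hence of $G_A$, and it meets $S_0$. As $K$ contains the $\omega$-limit sets of
its points, it meets some $M_j$. Take the largest such $j$ and a point
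$z\in K\cap M_j$. Let $U$ be given by (R) for $M_j$, and shrink it so that it
misses the other Morse sets.

Along a subsequence there are $z_k\in K_k$ with $z_k\to z$. For large $k$, the
$k$th orbit accumulates at $z_k\in\interior U$, and by (R) it is outside $U$
infinitely often. So there are arbitrarily late times $a_k<b_k$ with
\[
X^{(k)}_{a_k}\notin U,\qquad X^{(k)}_t\in U\ \text{ for }a_k<t\le b_k,\qquad
\|X^{(k)}_{b_k}-z_k\|<1/k.
\]
Choose them so late that $X^{(k)}_{a_k}$ is within $1/k$ of $K_k$. Along a
further subsequence, $X^{(k)}_{a_k}\to y\in K\setminus\interior U$, and
$b_k-a_k$ tends to infinity or equals a constant $b$. By \eqref{conv},
$X^{(k)}_{a_k+t}\to\Phi^t(y)$ for every $t$. Hence $\Phi^t(y)\in U$ for all
$t\ge1$; in the constant case this uses $\Phi^b(y)=z\in M_j$.

Now (R) gives $y\in S_0$. Since $y\notin\interior U$ and its later iterates lie
in $U$, the point $y$ is in no Morse set and $\omega(y)\subset M_j$. It has a
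backward orbit in $K$, which lies in $S_0$ by \eqref{faces}. The $\alpha$-limit
set of this orbit is a non-empty subset of $K\cap M_l$ for some $l>j$,
contradicting the choice of $j$.
\end{proof}

\section{Proof}

We use two textbook facts about an invariant probability measure $\mu$ of a
continuous map of a compact metric space \cite{W82}. By Birkhoff's theorem, the
time averages of a continuous function $f$ converge $\mu$-almost everywhere,
and their limit has integral $\int f\,d\mu$. By the ergodic decomposition,
there is a probability measure $\tau$ on the ergodic measures such that
$\int h\,d\mu=\int(\int h\,d\nu)\,\tau(d\nu)$ for all bounded Borel functions
$h$.

Define the continuous functions
\[
g^i_t(x)=\log\ell(A_i^t(x)),\qquad g_t=(g_t^1,\dots,g_t^m).
\]
Applying \eqref{basic} to the rows of $A_i^t(x)$, with $Q=A_i^k(\Phi^tx)$,
gives
\begin{equation}\label{super}
g^i_k(\Phi^tx)\le g^i_{t+k}(x)-g^i_t(x)\le\log\|A_i^k(\Phi^tx)\|.
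\end{equation}
The next lemma takes the place of Ruelle's theorem. We prove it after the
theorem.

\begin{lemma}\label{rows}
Let $M$ be a compact invariant set.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that
$g_t^i\le\log\|A_i^t\|\le g_t^i+C$ on $M$ for all $i$ and $t$.
\item[(b)] For each $i$ and $\eps>0$ there is a continuous $f:M\to\R$ such that
$\bigl|g_T^i-\sum_{t=0}^{T-1}f\circ\Phi^t\bigr|\le\eps T$ on $M$ for all large
$T$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(iv). Suppose (iv) fails. Then, for every $T\ge1$, the convex
hull of $g_T(M)$ meets $(-\infty,0]^m$. Otherwise, strict separation of this
compact set from the orthant would give $p\ge0$ with $p\cdot g_T>0$ on $M$, and
increasing each $p_i$ slightly would give (iv). So there is a finitely
supported probability measure $\nu_T$ on $M$ with $\int g_T^i\,d\nu_T\le0$ for
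all $i$. Define probability measures $\mu_T$ on $M$ by
\[
\int h\,d\mu_T=\int\frac1T\sum_{t=0}^{T-1}h\circ\Phi^t\,d\nu_T,
\]
and let $\mu$ be a weak$^*$ limit point as $T\to\infty$. It is invariant,
because $|\int(h\circ\Phi-h)\,d\mu_T|\le2\max|h|/T$ for continuous $h$.

Fix $i$ and $\eps>0$, and take $f$ from Lemma~\ref{rows}(b). Then
$\int f\,d\mu_T\le\eps$ for large $T$, so $\int f\,d\mu\le\eps$. By both parts
of the lemma,
\[
r_i(x)\le\eps+\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}f(\Phi^tx)
\qquad(x\in M).
\]
Birkhoff's theorem now gives $r_i(\mu)\le\eps+\int f\,d\mu\le2\eps$. As $\mu$
depends on neither $i$ nor $\eps$, (i) fails.

\smallskip
(iv)$\Rightarrow$(iii). Choose $\alpha$ with $0<\alpha<\min_Mp\cdot g_T$. The
left inequality in \eqref{super} gives $p\cdot g_{jT}\ge j\alpha$ on $M$ for all
$j\ge1$. Since $\log\|A_i^t\|\ge g^i_t$, every $x\in M$ satisfies
\[
\sum_ip_ir_i(x)\ge\limsup_{j\to\infty}\frac{p\cdot g_{jT}(x)}{jT}
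\ge\frac\alpha T>0.
\]

\smallskip
(iii)$\Rightarrow$(ii)$\Rightarrow$(i). The functions $r_i$ are Borel, and they
are bounded on $M$ by \eqref{super} with $k=1$. Integrating (iii) gives (ii).
The ergodic decomposition extends the inequality in (ii) to all invariant
measures on $M$, which gives (i).

\smallskip
(iv)$\Rightarrow$(R). With $\alpha$ as above, there are $\delta>0$ and a compact
neighborhood $U\subset N_1(S_A)$ of $M$ such that every $\delta$-perturbation
$B$ satisfies
\begin{equation}\label{open}
\sum_ip_i\log\ell(B_i^T(x))\ge\alpha\qquad(x\in U).
\end{equation}
If not, the inequality would fail for some $\delta_k$-perturbations, with
$\delta_k\to0$, at points $x_k\to x\in M$. Applying \eqref{conv} $T$ times would
give $p\cdot g_T(x)\le\alpha$, which is false.

Put $V(x)=\prod_i\|x^i\|^{p_i}$. The $i$th block of $\Phi_B^T(x)$ is
$x^iB_i^T(x)$, so \eqref{basic} and \eqref{open} give
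\begin{equation}\label{growth}
V(\Phi_B^T(x))\ge e^\alpha V(x)\qquad(x\in U).
\end{equation}
Since $V$ is bounded on $U$, it vanishes at every point whose forward orbit
stays in $U$. Such a point lies in $S_0$, and (R) follows from \eqref{faces}.

\smallskip
\emph{The last assertion.} Suppose $M$ is isolated in $S_0$. Shrink $U$ so that
$M$ is the largest invariant set in $U\cap S_0$. By (R), every invariant subset
of $U$ lies in $S_0$, so $U$ isolates $M$ in $\R^n_+$. Now let $N$ be any
isolating neighborhood of $M$. For small $\delta$, every $\delta$-perturbation
$B$ has
\[
M_B\subset\interior(N\cap U),
\]
since otherwise Lemma~\ref{limit} would give a $\Phi$-invariant subset of $N$
not contained in $M$. Thus $N$ isolates $M_B$. Any $\Phi_B$-orbit that lies in
$M_B$, or has its $\omega$-limit set in $M_B$, eventually stays in $U$. By (R)
it lies in $S_0$. Hence $M_B$ is unsaturated, and this includes the case
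$M_A=M$.
\end{proof}

\subsection{Proof of Lemma~\ref{rows}}

(a) Choose $s$ such that all the matrices $P_i^s$ are positive. By \textbf{H2},
$A_i^s(x)$ is positive, so for $x\in M$ its entries lie in a fixed interval
$[a,b]$ with $a>0$. Each row of $A_i^s(x)$ is then, entry by entry, at most
$b/a$ times any other row. Multiplication on the right by a non-negative matrix
preserves this property. Hence
$\|A_i^t(x)\|\le(b/a)\,\ell(A_i^t(x))$ for all $t\ge s$. Continuity on $M$
covers the finitely many $t<s$.

(b) We drop the index $i$. Fix an integer $k>C/\eps$. By \eqref{super} and (a),
\begin{equation}\label{almost}
0\le g_{t+k}-g_t-g_k\circ\Phi^t\le C\qquad\text{on }M.
\end{equation}
Moreover,
\[
\sum_{t=0}^{T-1}(g_{t+k}-g_t)=\sum_{j=0}^{k-1}(g_{T+j}-g_j)=k\,g_T+O(1),
\]
where, by \eqref{super}, the error is bounded uniformly in $T$ and $x\in M$.
Summing \eqref{almost} over $0\le t<T$ and dividing by $k$ therefore gives
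\[
\Bigl|g_T-\sum_{t=0}^{T-1}\frac{g_k}{k}\circ\Phi^t\Bigr|\le\frac CkT+O(1).
\]
So $f=g_k/k$ has the required property. \qed

\section{Applications}

\subsection{Escape times in a varying environment}

Assume (iv). The argument for \eqref{open} does not require the same
perturbation to act at each step. For suitable $U$ and $\delta$, it applies to
every sequence $X_{t+1}=X_tQ_t$ in which $Q_t$ is non-negative and block
diagonal, with $\|Q_t-A(X_t)\|\le\delta$ whenever $X_t\in N_1(S_A)$. As in
\eqref{growth}, $V(X_{t+T})\ge e^\alpha V(X_t)$ whenever $X_t\in U$. A sequence
starting in $U\setminus S_0$ therefore leaves $U$ within
\[
T\Bigl(1+\frac1\alpha\log\frac{\max_UV}{V(X_0)}\Bigr)
\]
steps. For stochastic estimates of this kind, see \cite{BS19}.

\subsection{Matrices that are not primitive}

Outside Lemma~\ref{rows}, we used \textbf{H2} only to exclude zero rows.
Suppose the model and its perturbations satisfy this weaker requirement in place
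of \textbf{H2}. Then (iv) still implies (R) and the last assertion of
Theorem~\ref{main}, and Theorem~\ref{perm} holds with (iv) in place of (i).

Condition (i) no longer suffices. Take $m=1$ and
\[
A(x)=\frac{\diag(2,1/2)}{1+\|x\|},\qquad M=S_0=\{0\}.
\]
Here \textbf{H1} and \textbf{H3} hold and $r_1(0)=\log2$, yet the orbit of
$(0,1)$ converges to $0$. Thus the extension to reducible matrices suggested in
\cite[Remark~3.3]{RSS}, which uses the largest exponent among the irreducible
components, needs a further hypothesis such as (iv).

\begin{thebibliography}{99}

\bibitem{BS19} M. Bena\"{\i}m and S. J. Schreiber, Persistence and extinction
for stochastic ecological models with internal and external variables,
\emph{J. Math. Biol.} 79 (2019), 393--431.

\bibitem{BW86} G. Butler and P. Waltman, Persistence in dynamical systems,
\emph{J. Differential Equations} 63 (1986), 255--263.

\bibitem{FH10} D.-J. Feng and W. Huang, Lyapunov spectrum of asymptotically
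sub-additive potentials, \emph{Comm. Math. Phys.} 297 (2010), 1--43.

\bibitem{FK60} H. Furstenberg and H. Kesten, Products of random matrices,
\emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem{GH03} B. M. Garay and J. Hofbauer, Robust permanence for ecological
differential equations, minimax, and discretizations, \emph{SIAM J. Math.
Anal.} 34 (2003), 1007--1039.

\bibitem{He97} H. Hennion, Limit theorems for products of positive random
matrices, \emph{Ann. Probab.} 25 (1997), 1545--1587.

\bibitem{HSZ01} M. W. Hirsch, H. L. Smith and X.-Q. Zhao, Chain transitivity,
attractivity, and strong repellors for semidynamical systems, \emph{J. Dynam.
Differential Equations} 13 (2001), 107--131.

\bibitem{H81} J. Hofbauer, A general cooperation theorem for hypercycles,
\emph{Monatsh. Math.} 91 (1981), 233--240.

\bibitem{HS10} J. Hofbauer and S. J. Schreiber, Robust permanence for
interacting structured populations, \emph{J. Differential Equations} 248
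(2010), 1955--1971.

\bibitem{HSo89} J. Hofbauer and J. W.-H. So, Uniform persistence and repellors
for maps, \emph{Proc. Amer. Math. Soc.} 107 (1989), 1137--1142.

\bibitem{Hu84} V. Hutson, A theorem on average Liapunov functions,
\emph{Monatsh. Math.} 98 (1984), 267--275.

\bibitem{K90} E. S. Key, Lower bounds for the maximal Lyapunov exponent,
\emph{J. Theoret. Probab.} 3 (1990), 477--488.

\bibitem{PS18} S. Patel and S. J. Schreiber, Robust permanence for ecological
equations with internal and external feedbacks, \emph{J. Math. Biol.} 77
(2018), 79--105. Numbering follows arXiv:1612.06554.

\bibitem{PJ12} V. Yu. Protasov and R. M. Jungers, Convex optimization methods
for computing the Lyapunov exponent of matrices, arXiv:1201.3218 (2012).

\bibitem{RSS} G. Roth, P. L. Salceanu and S. J. Schreiber, Robust permanence
for ecological maps, arXiv:1603.05004 (2016).

\bibitem{RS14} G. Roth and S. J. Schreiber, Persistence in fluctuating
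environments for interacting structured populations, \emph{J. Math. Biol.} 69
(2014), 1267--1317.

\bibitem{R79} D. Ruelle, Analyticity properties of the characteristic exponents
of random matrix products, \emph{Adv. Math.} 32 (1979), 68--80.

\bibitem{Sa11} P. L. Salceanu, Robust uniform persistence in discrete and
continuous dynamical systems using Lyapunov exponents, \emph{Math. Biosci.
Eng.} 8 (2011), 807--825.

\bibitem{SS09} P. L. Salceanu and H. L. Smith, Lyapunov exponents and
persistence in discrete dynamical systems, \emph{Discrete Contin. Dyn. Syst.
Ser. B} 12 (2009), 187--203.

\bibitem{S98} S. J. Schreiber, On growth rates of subadditive functions for
semiflows, \emph{J. Differential Equations} 148 (1998), 334--350.

\bibitem{S00} S. J. Schreiber, Criteria for $C^r$ robust permanence,
\emph{J. Differential Equations} 162 (2000), 400--426.

\bibitem{SSt00} R. Sturman and J. Stark, Semi-uniform ergodic theorems and
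applications to forced systems, \emph{Nonlinearity} 13 (2000), 113--143.

\bibitem{W82} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer,
New York, 1982.

\end{thebibliography}

\end{document}
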